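\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dr}{\,{\rm d}r}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of a supercritical regularity criterion]
{A short proof of a slightly supercritical regularity criterion for
axisymmetric Navier--Stokes solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the double logarithmic regularity criterion of
Chen, Tsai and Zhang for axisymmetric suitable weak solutions, and of their
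oscillation estimate for $\Gamma=ru^\theta$, which yields
\[
|\Gamma(r,x_3,t)|\le Ce^{-c|\ln r|^\tau},\qquad 0<\tau<1.
\]
A linear differential inequality for one average takes the place of the weak
Harnack inequality, and no estimate of the pressure is made. The admissible
exponents are larger than the original ones.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a theorem of H.~Chen, T.-P.~Tsai and T.~Zhang \cite{CTZ}:
an axisymmetric flow is regular if a scale-invariant norm of its meridional
velocity grows no faster than a small power of $\ln\ln\frac1R$ at scale $R$.
Our purpose is to prove it by a simpler argument.

The velocity $\bm u$ and the pressure $\Pi$ solve the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_t\bm u+(\bm u\cdot\nabla)\bm u-\Delta\bm u+\nabla\Pi=0,\qquad
\nabla\cdot\bm u=0.
\end{equation}
For $z_0=(x_0,t_0)\in\R^3\times\R$ we write
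$Q(z_0,R)=B(x_0,R)\times(t_0-R^2,t_0)$, and we omit the center when it is the
origin. The symbol $L^{p,q}$ stands for $L^q_tL^p_x$, and
\[
A(z_0,R)=\sup_{t_0-R^2<t<t_0}\frac1R\int_{B(x_0,R)}|\bm u|^2\dx .
\]

\begin{defn}
A distributional solution $(\bm u,\Pi)$ of \eqref{NS} in $Q(1)$ is a
\emph{suitable weak solution} if $\bm u\in L^{2,\infty}$, $\nabla\bm u\in L^2$
and $\Pi\in L^{3/2}$ on $Q(1)$, and if, in the sense of distributions,
\[
(\partial_t-\Delta)|\bm u|^2+2|\nabla\bm u|^2
+\nabla\cdot\big((|\bm u|^2+2\Pi)\bm u\big)\le0 .
\]
A point $z_0\in B(1)\times(-1,0]$ is \emph{regular} if $\bm u$ is bounded in
some $Q(z_0,R)$. The remaining points form the singular set $S$.
\end{defn}

From the general theory of \eqref{NS} we take two standard facts.
\begin{enumerate}
\item[(F1)] The set $S$ is relatively closed and has one-dimensional parabolic
Hausdorff measure zero. Outside $S$, the velocity and all its spatial
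derivatives are continuous. See \cite{CKN,LS} and \cite[Lemma 2.2]{ESS}.
\item[(F2)] If $A(z_0,R)\to0$ as $R\to0$, then $z_0$ is regular. This is a case
of the $\varepsilon$-regularity criteria in \cite[Theorem 1.1]{GKT}.
\end{enumerate}

The solution is \emph{axisymmetric} if, in cylindrical coordinates
$(r,\theta,x_3)$, the pressure and the components of
$\bm u=u^r\bm e_r+u^\theta\bm e_\theta+u^3\bm e_3$ do not depend on $\theta$.
Then $S\subset\{r=0\}$ by (F1). The field $\bm b=u^r\bm e_r+u^3\bm e_3$ is
divergence free, and $\Gamma=ru^\theta$ is a classical solution of
\begin{equation}\label{Gamma}
\partial_t\Gamma+\bm b\cdot\nabla\Gamma+\frac2r\partial_r\Gamma-\Delta\Gamma=0
\qquad\text{for } r>0 .
\end{equation}
Suprema and oscillations of $\Gamma$ are always taken over points with $r>0$.

We recall the results closest to ours. For the Cauchy problem, Chen, Fang and
Zhang \cite{CFZ} showed that H\"older decay of $\Gamma$ at the axis prevents
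blow-up. Decay like $|\ln r|^{-k}$ is enough, with $k=2$ by Lei and Zhang
\cite{LZ}, $k=\frac32$ by Wei \cite{Wei}, and $k=\frac54$, with a small
constant, by Palasek \cite{Pal}. Singularities of Type~I were excluded in
\cite{CSTY,KNSS,Ser20}. Pan \cite{Pan} allowed a double logarithmic loss in a
pointwise bound on $\bm b$, and integral conditions with such a loss were found
by Seregin \cite{Ser22a,Ser22b} and in \cite{CTZ}. Later Lei and Ren \cite{LR}
used quantitative partial regularity to obtain a condition of this kind at a
single point, with an unspecified exponent.

Fix $1<p,q\le\infty$ with $\frac3p+\frac2q=2-\gamma$ and $0<\gamma<1$, and put
\[
G(z_0,R)=R^{1-\frac3p-\frac2q}\|\bm b\|_{L^{p,q}(Q(z_0,R))},\qquad
\ell(R)=\ln\frac{100}R .
\]
Given constants $K>0$ and $0\le\alpha<\frac{\gamma}{5+\gamma}$, we consider the
condition
\begin{equation}\label{G}
G(z_0,R)\le K\Big(\ln\ln\frac{100}R\Big)^{\alpha}
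\qquad\text{for all } 0<R\le\tfrac14 .
\end{equation}

\begin{prop}\label{prop}
Let $(\bm u,\Pi)$ be an axisymmetric suitable weak solution in $Q(1)$, and let
$0<\tau<1$. There is $c=c(K,\alpha,\tau,p,q)>0$ such that, if \eqref{G} holds
at a point $z_0\in Q(\frac18)$ on the axis, then
\begin{equation}\label{OSC}
\osc_{Q(z_0,\rho)}\Gamma\le
e^{-c\,(\ell(\rho)^\tau-\ell(R)^\tau-2)}\osc_{Q(z_0,R)}\Gamma,
\qquad 0<\rho<R\le\tfrac14 .
\end{equation}
If \eqref{G} holds at every such point, then
\begin{equation}\label{decay}
|\Gamma(r,x_3,t)|\le Ce^{-c|\ln r|^\tau},\qquad
0<r\le\tfrac14,\quad |x_3|<\tfrac18,\quad -\tfrac1{64}<t<0,
\end{equation}
where $C$ depends only on $c$ and $A(0,1)$.
\end{prop}

\begin{thm}\label{thm}
Let $(\bm u,\Pi)$ be an axisymmetric suitable weak solution in $Q(1)$. If
\eqref{G} holds at every point $z_0\in Q(\frac18)$ on the axis, then $(0,0)$ is
a regular point.
\end{thm}

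\textit{Remark.} Theorem \ref{thm} contains \cite[Theorem 1.3]{CTZ}, where
$\alpha<\frac{\gamma}{48+16\gamma}$. Proposition \ref{prop} contains
\cite[Proposition 1.2]{CTZ}, whose hypothesis is
$A(z_0,R)\le K(\ln\ell(R))^\beta$ with $\beta<\frac18$. Indeed, for
$(p,q)=(2,\infty)$ we have $\gamma=\frac12$ and $G\le A^{1/2}$, so every
$\beta<\frac2{11}$ is admitted. We do not revisit the two further criteria in
\cite[Theorems 1.4 and 1.5]{CTZ}.

\smallskip
The proof in \cite{CTZ} first converts \eqref{G} into a bound on $A$ by
iterating local energy and pressure estimates. It then follows Nash's method.
A lower bound in $L^1$, Nash's inequality for the logarithm, a weighted
Poincar\'e inequality and a Riccati comparison give a weak Harnack inequality,
which is combined with a local maximum estimate. The oscillation estimates in
\cite{Ser22a,OP} rest instead on the chain of level set lemmas of Nazarov and
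Ural'tseva \cite{NU}.

Of these steps we keep only the local maximum estimate. Normalize $|\Gamma|<1$
and consider
\[
w=1-(1-\Gamma)^\varepsilon
\]
with $\varepsilon$ small. Convexity makes $\nabla w$ small in $L^2$, so $w$ is
close to its spatial average $m(t)$. The singular drift in \eqref{Gamma} then
gives $m'\le-\kappa m$ up to a small error, with an absolute $\kappa>0$. Since
$m\le1$ initially, $m$ drops below $1$ by a fixed amount, and the local maximum
estimate turns this into a pointwise gain for $\Gamma$.

Energy estimates for small powers go back to Moser \cite{Mos}. The contribution
of the axis is exploited in \cite{CSTY,NU}, and the same damping term occurs
for the logarithm in \cite[Lemma 2.3]{CTZ}. The observation made here is that
$w$, unlike the logarithm, is bounded. Linear damping is therefore sufficient,
and the drift can be estimated directly by \eqref{G}.

Section \ref{sec2} carries this out. Sections \ref{sec3} and \ref{sec4} pass
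from \eqref{decay} to regularity. For that step \cite{CTZ} refers to the method
of \cite{LZ}. We write it out only to make the proof complete, and its ideas
belong to \cite{CFZ,LZ} and, for the localization, to \cite{Ser22b}.

Constants denoted by $N$ depend only on $p$ and $q$. Constants denoted by $C$
may depend on the solution and on the auxiliary functions at hand.

\section{Proof of Proposition \ref{prop}}\label{sec2}

Throughout this section $(\bm u,\Pi)$ is an axisymmetric suitable weak solution
in $Q(1)$, the function $v$ is a real constant multiple of $\Gamma$, and
\[
\cL=\Delta+\bm b\cdot\nabla+\frac2r\partial_r,\qquad
\Lambda=1+\|\bm b\|_{L^{p,q}(Q(1))} .
\]
Let $\|g\|_V^2=\|g\|_{L^{2,\infty}(Q(1))}^2+\|\nabla g\|_{L^2(Q(1))}^2$. The
inequalities of Sobolev and H\"older give
\begin{equation}\label{emb}
\|g\|_{L^{p_1,q_1}(Q(1))}\le N\|g\|_V
\qquad\text{if } \tfrac3{p_1}+\tfrac2{q_1}=\tfrac32,\quad 2\le p_1\le6 .
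\end{equation}
In particular $\bm u\in L^{10/3}(Q(1))$. Also $\|v\|_V<\infty$, since
$\Gamma=x_1u_2-x_2u_1$. All our test functions $\varphi$ are radial in $x$, so
that $|r^{-1}\partial_r\varphi|\le|\nabla^2\varphi|$.

\begin{lem}[integral identity]\label{lem-id}
Let $\Phi(0)=0$, let $\Phi'$ be Lipschitz and piecewise $C^1$, and put
$w=\Phi(v)$. Let $\varphi(x,t)$ be of class $C^2$, radial in $x$, and zero for
$|x|$ near $1$. Then, for $-1<t_1<t_2<0$,
\begin{equation}\label{id}
\int w\varphi\dx\,\Big|_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!\!\int\Phi''(v)|\nabla v|^2\varphi\dx\dt
=\int_{t_1}^{t_2}\!\!\int w\,(\partial_t+\cL)\varphi\dx\dt .
\end{equation}
\end{lem}

\begin{proof}
Away from the axis the field $\bm b+\frac2r\bm e_r$ is divergence free, and by
\eqref{Gamma}
\[
\partial_tw+\Big(\bm b+\frac2r\bm e_r\Big)\cdot\nabla w-\Delta w
+\Phi''(v)|\nabla v|^2=0 .
\]
Hence \eqref{id} holds with $\varphi\,\xi(r/\delta)$ in place of $\varphi$,
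where $\xi$ is smooth, $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. Since
$|u^\theta|\le r|\nabla\bm u|$, we have
\[
|w|\le C(|\Gamma|+\Gamma^2)\le Cr^2(|\nabla\bm u|+|\bm u|^2).
\]
The terms in which $\xi$ is differentiated are therefore bounded by
\[
C\iint_{Q(1)\cap\{r<2\delta\}}(|\nabla\bm u|+|\bm u|^2)(1+|\bm u|)\dx\dt,
\]
which tends to $0$ with $\delta$. The other terms converge by dominated
convergence. (By Fatou's lemma, $\bm u(t)\in L^2$ for every $t$.)
\end{proof}

The next lemma is De Giorgi's standard iteration. The drift is handled as in
\cite[Lemma 3.1]{NU}; see also \cite{AD}.

\begin{lem}[local maximum estimate]\label{lem-max}
If $\Lambda<\infty$, $k\ge0$ and $\frac12\le R\le1$, then
\[
\sup_{Q(R/2)}(v-k)_+\le N\Lambda^{\frac5{2\gamma}}\|(v-k)_+\|_{L^2(Q(R))} .
\]
\end{lem}

\begin{proof}
For $d>0$ and $j\ge0$ put
\begin{gather*}
k_j=k+(1-2^{-j})d,\qquad Q_j=Q\big(\tfrac R2(1+2^{-j})\big),\\
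f_j=(v-k_j)_+,\qquad Y_j=\iint_{Q_j}f_j^2\dx\dt .
\end{gather*}
Take a cut-off $0\le\zeta\le1$ that equals $1$ on $Q_{j+1}$, vanishes outside
$Q_j$ and near its parabolic boundary, and satisfies
$|\nabla\zeta|^2+|\nabla^2\zeta|+|\partial_t\zeta|\le N4^j$. Let
$g=f_j\zeta^{1/\gamma}$. With $\Phi(s)=(s-k_j)_+^2$ and
$\varphi=\zeta^{2/\gamma}$, identity \eqref{id} gives
\[
\|g\|_V^2\le N4^jY_j+N2^j\iint_{Q_j}|\bm b|\,g^{2-\gamma}f_j^{\gamma}\dx\dt .
\]
The exponents defined by $\frac1{p_1}=\frac12-\frac1{(2-\gamma)p}$ and
$\frac1{q_1}=\frac12-\frac1{(2-\gamma)q}$ are admissible in \eqref{emb}. By
H\"older's inequality the last integral is at most
\[
\Lambda\|g\|_{L^{p_1,q_1}}^{2-\gamma}Y_j^{\gamma/2}
\le N\Lambda\|g\|_V^{2-\gamma}Y_j^{\gamma/2},
\]
and Young's inequality yields $\|g\|_V^2\le N(2^j\Lambda)^{2/\gamma}Y_j$. Since
$f_j>2^{-j-1}d$ wherever $f_{j+1}>0$,
\[
Y_{j+1}\le\|g\|_{L^{10/3}}^2\,\big|\{f_{j+1}>0\}\cap Q_{j+1}\big|^{2/5}
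\le N(2^j\Lambda)^{2/\gamma}Y_j\,\big(4^{j+1}d^{-2}Y_j\big)^{2/5}.
\]
Thus $y_j=\Lambda^{5/\gamma}d^{-2}Y_j$ satisfies
$y_{j+1}\le N_0^{j+1}y_j^{7/5}$ for some $N_0=N_0(p,q)>1$. For any $d$ with
$d^2>N_0^{10}\Lambda^{5/\gamma}Y_0$, induction gives $y_j\le N_0^{-10-3j}$.
Hence $Y_j\to0$, that is, $v\le k+d$ in $Q(R/2)$.
\end{proof}

For $(p,q)=(2,\infty)$ the number $\Lambda$ is always finite. Taking
$v=\pm\Gamma$, $k=0$ and $R=1$, we see that
\begin{equation}\label{bdd}
\sup_{Q(1/2)}|\Gamma|\le N\big(1+A(0,1)\big)^3 .
\end{equation}
Note that $Q(z_0,\frac14)\subset Q(\frac12)$ for $z_0\in Q(\frac18)$. We come
to the main step.

\begin{lem}[decrease of oscillation]\label{lem-osc}
Let $z_0\in Q(\frac18)$ lie on the axis, let $0<R\le\frac14$, and let
$G(z_0,R)<\infty$. Then
\[
\osc_{Q(z_0,R/4)}\Gamma\le
\Big(1-e^{-N(1+G(z_0,R))^{1+5/\gamma}}\Big)\osc_{Q(z_0,R)}\Gamma .
\]
\end{lem}

\begin{proof}
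Rescale $Q(z_0,R)$ to $Q(1)$. Then $\Lambda$ equals the original $1+G(z_0,R)$,
and $M=\sup_{Q(1)}|\Gamma|$ is finite by \eqref{bdd}. We may assume that
$M=\sup_{Q(1)}\Gamma>0$, since otherwise either $\Gamma\equiv0$ or we can argue
with $-\Gamma$. Fix $0<\sigma<1$ and put
\[
v=\frac{\sigma\Gamma}M,\qquad w=\Phi(v)=1-(1-v)^\varepsilon,\qquad
\varepsilon=\varepsilon_0\Lambda^{-1-5/\gamma},
\]
where $\varepsilon_0=\varepsilon_0(p,q)\le\frac12$ will be chosen small. No
constant $N$ below depends on $\sigma$ or $\varepsilon_0$ until that choice is
made. Only the values of $\Phi$ on $[-\sigma,\sigma]$ matter, so Lemma
\ref{lem-id} applies. On this interval
\[
|\Phi|\le1,\qquad
\Phi''(s)=\frac{1-\varepsilon}{\varepsilon(1-s)^\varepsilon}\,\Phi'(s)^2
\ge\frac{\Phi'(s)^2}{4\varepsilon}.
\]
Fix once and for all a radial $\psi\in C_c^\infty(B(\frac34))$ with $\psi\ge0$
and $\int\psi\dx=1$, and let $m(t)=\int w\psi\dx$. Then $|m|\le1$.

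\smallskip
\emph{Step 1. The function $w$ is close to its average.} Use \eqref{id} with a
fixed $\varphi\ge0$ that equals $1$ on $Q(\frac34)$ and vanishes near the
parabolic boundary of $Q(1)$. As $|w|\le1$, each term other than the one
containing $\Phi''$ is bounded by $N\Lambda$. Together with the Poincar\'e
inequality on $B(\frac34)$, this gives
\begin{equation}\label{close}
\iint_{Q(3/4)}|w-m|^2\dx\dt\le N\iint_{Q(3/4)}|\nabla w|^2\dx\dt
\le N\varepsilon\Lambda=N\varepsilon_0\Lambda^{-5/\gamma}.
\end{equation}

\emph{Step 2. The average drops.} Since $\nabla\cdot\bm b=0$,
\[
\int\cL\psi\dx=\int\frac2r\partial_r\psi\dx
=-4\pi\int_\R\psi(0,0,x_3)\dx_3=:-\kappa<0 .
\]
By \eqref{id} with $\varphi=\psi$, the function $m$ is absolutely continuous
and
\begin{equation}\label{ode}
m'\le\int w\,\cL\psi\dx=-\kappa m+\int(w-m)\,\cL\psi\dx .
\end{equation}
We have $|\cL\psi|\le N(1+|\bm b|)$ and $p,q\ge\frac2{2-\gamma}$. H\"older's
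inequality, the bound $|w-m|\le2$ and \eqref{close} give, with norms taken over
$Q(\frac34)$,
\[
\|(w-m)\cL\psi\|_{L^1}\le N\Lambda\|w-m\|_{L^{2/\gamma}}
\le N\Lambda\|w-m\|_{L^2}^{\gamma}\le N\varepsilon_0^{\gamma/2}.
\]
Define the absolute constant $a\in(0,\frac13)$ by $e^{-5\kappa/16}=1-3a$.
Integrating \eqref{ode} from the time $-\frac9{16}$, we obtain for small
$\varepsilon_0$
\begin{equation}\label{mean}
m(t)\le1-3a+N\varepsilon_0^{\gamma/2}\le1-2a,\qquad-\tfrac14<t<0 .
\end{equation}

\emph{Step 3. The pointwise bound.} Let $\lambda=a^{1/\varepsilon}$. At a point
of $Q(\frac12)$ where $v>1-\lambda$ we have $w>1-a$, and so $w-m>a$ by
\eqref{mean}. Since $v<1$, it follows that
\[
(v-1+\lambda)_+\le\frac\lambda a\,|w-m|\qquad\text{in } Q(\tfrac12).
\]
Lemma \ref{lem-max} with $k=1-\lambda$ and \eqref{close} now give, for small
$\varepsilon_0$,
\[
\sup_{Q(1/4)}(v-1+\lambda)_+
\le N\lambda\Lambda^{\frac5{2\gamma}}\|w-m\|_{L^2(Q(1/2))}
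\le N\varepsilon_0^{1/2}\lambda\le\frac\lambda2 .
\]
Letting $\sigma\to1$, we find $\Gamma\le M-\frac12\lambda M$ in $Q(\frac14)$.
The oscillation thus decreases by at least
$\frac12\lambda M\ge\frac14\lambda\osc_{Q(1)}\Gamma$. With $\varepsilon_0$ now
fixed, $\frac14\lambda\ge\exp(-N\Lambda^{1+5/\gamma})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Since $\alpha(1+\frac5\gamma)<1$, condition \eqref{G} and Young's inequality
give $c=c(K,\alpha,\tau,p,q)>0$ such that
\[
N\big(1+G(z_0,R)\big)^{1+5/\gamma}\le(1-\tau)\ln\ell(R)+\ln\frac1{2c},
\qquad0<R\le\tfrac14 .
\]
The factor in Lemma \ref{lem-osc} is then at most
$1-2c\,\ell(R)^{\tau-1}\le\exp(-2c\,\ell(R)^{\tau-1})$. By concavity,
\[
\ell(R/4)^\tau-\ell(R)^\tau\le2\,\ell(R)^{\tau-1}\le2 .
\]
Hence $F(R)=e^{c\,\ell(R)^\tau}\osc_{Q(z_0,R)}\Gamma$ satisfies
$F(R/4)\le F(R)$, and also $F(\rho)\le e^{2c}F(R)$ for $R/4\le\rho\le R$.
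Therefore $F(\rho)\le e^{2c}F(R)$ for all $\rho\le R$, which is \eqref{OSC}.

Given $(r,x_3,t)$ as in \eqref{decay}, take $z_0=((0,0,x_3),t)$. By (F1), the
cylinder $Q(z_0,r)$ contains regular points on the axis, and $\Gamma$ vanishes
at those points. By continuity, $|\Gamma(r,x_3,t)|\le\osc_{Q(z_0,r)}\Gamma$.
Now \eqref{decay} follows from $F(r)\le e^{2c}F(\frac14)$ and \eqref{bdd}.
\end{proof}

\section{A local energy estimate}\label{sec3}

Let $\bm\omega=\nabla\times\bm u$. Following \cite{CFZ}, we use
\[
\Omega=\frac{\omega^\theta}r,\qquad J=\frac{\omega^r}r,\qquad U=\frac{u^r}r .
\]
These functions and their spatial derivatives are continuous outside $S$. Near
the axis this follows from (F1) and the formulas
\[
\frac{f^r}r=\int_0^1(\partial_1f_1+\partial_2f_2)(sx',x_3)\,s\ds,\qquad
\frac{f^\theta}r=\int_0^1(\partial_1f_2-\partial_2f_1)(sx',x_3)\,s\ds,
\]
valid for smooth axisymmetric fields $\bm f$, where $x'=(x_1,x_2)$. Write
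$\Delta_*=\Delta+\frac2r\partial_r$. The vorticity equation and the identity
$-\Delta\bm b=\nabla\times(\omega^\theta\bm e_\theta)$ give, outside $S$,
\begin{equation}\label{sys}
\begin{aligned}
(\partial_t+\bm b\cdot\nabla-\Delta_*)\Omega&=-2\frac{u^\theta}rJ,\\
(\partial_t+\bm b\cdot\nabla-\Delta_*)J
&=\big(\nabla\times(u^\theta\bm e_\theta)\big)\cdot\nabla U,\\
\Delta_*U&=\partial_3\Omega .
\end{aligned}
\end{equation}

\begin{lem}\label{lem-en}
Suppose that $0<R_0\le\frac18$ and
\begin{equation}\label{small}
|\Gamma|\le\frac1{25\ln^2r}\qquad\text{in } Q(R_0).
\end{equation}
Let $\eta\in C_c^\infty(B(R_0))$ be radial and let $-R_0^2<t_1<t_*\le0$. If $S$
meets neither $\supp\eta\times[t_1,t_*)$ nor $\supp\nabla\eta\times[t_1,t_*]$,
then $\eta\bm b\in L^\infty(t_1,t_*;L^6(\R^3))$.
\end{lem}

\begin{proof}
Put $(\tilde\Omega,\tilde J,\tilde U)=(\eta\Omega,\eta J,\eta U)$. For
$t_1\le t<t_*$ these functions solve \eqref{sys}, with the same coefficients
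$\bm b$ and $u^\theta$, up to errors that contain a derivative of $\eta$. The
errors are uniformly bounded, because $\supp\nabla\eta\times[t_1,t_*]$ is a
compact set of regular points.

Let $X^2=\|\nabla\tilde\Omega\|_2^2+\|\nabla\tilde J\|_2^2$. Multiply the first
two equations by $\tilde\Omega$ and $\tilde J$ and integrate over $\R^3$. The
singular terms have a favorable sign, as
$-\int\frac2rf\partial_rf\dx=2\pi\int f^2|_{r=0}\dx_3\ge0$. The errors
contribute at most $CX$ by the Poincar\'e inequality. Moving the curl onto
$\tilde J\nabla\tilde U$, we get
\begin{multline}\label{en}
\frac12\frac{\rm d}{{\rm d}t}\big(\|\tilde\Omega\|_2^2+\|\tilde J\|_2^2\big)+X^2\\
\le\int\frac{|u^\theta|}r\big(\tilde\Omega^2+\tilde J^2\big)\dx
+\int|u^\theta||\nabla\tilde U||\nabla\tilde J|\dx+CX .
\end{multline}
By \eqref{small}, both $|u^\theta|/r$ and $|u^\theta|^2$ are at most
$(5r\ln r)^{-2}$. Hence \eqref{hardy} bounds the first integral by
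$\frac4{25}X^2$. By \eqref{hardy}, \eqref{ell} and the third equation,
\[
\|u^\theta\nabla\tilde U\|_2\le\tfrac25\|\nabla^2\tilde U\|_2
\le\tfrac25\|\Delta_*\tilde U\|_2\le\tfrac25X+C .
\]
The right side of \eqref{en} is thus at most $\frac{14}{25}X^2+CX\le X^2+C$,
and $\|\tilde\Omega\|_2$ stays bounded on $[t_1,t_*)$. Consequently
\[
\nabla\times(\eta\bm b)=r\tilde\Omega\,\bm e_\theta+\nabla\eta\times\bm b
\qquad\text{and}\qquad\nabla\cdot(\eta\bm b)=\bm b\cdot\nabla\eta
\]
stay bounded in $L^2$, and so does $\nabla(\eta\bm b)$. The Sobolev inequality
completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{decay} with $\tau=\frac12$, condition \eqref{small} holds for some
$R_0\le\frac18$. By (F1), the images of $S$ under $(x,t)\mapsto|x|$ and
$(x,t)\mapsto t$ have Lebesgue measure zero. Choose $\rho\in(0,R_0)$ outside
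the first image and $t_1\in(-R_0^2,0)$ outside the second. Since $S$ is
relatively closed, there is a radial $\eta\in C_c^\infty(B(R_0))$ such that
$\eta=1$ on $B(\rho)$ and $S$ does not meet
$(\supp\eta\setminus B(\rho))\times[t_1,0]$.

Suppose that $(0,0)\in S$. Then the compact set
$S\cap(\supp\eta\times[t_1,0])$ is not empty. Let $z_*=(x_*,t_*)$ be a point of
it with the least time. We have $t_*>t_1$ and $|x_*|<\rho$, and $x_*$ lies on
the axis. Lemma \ref{lem-en} shows that
$\bm b\in L^\infty(t_1,t_*;L^6(B(\rho)))$. Using H\"older's inequality for
$\bm b$ and the bound $|u^\theta|^2\le(5r\ln r)^{-2}$, we obtain for small $R$
\[
A(z_*,R)\le CR+\frac{4\pi}{25}\int_0^R\frac{\dr}{r\ln^2r}
\le CR+\frac1{|\ln R|}.
\]
By (F2), $z_*$ is regular. This contradiction proves the theorem.
\end{proof}

\appendix
\section{}

The first inequality below is Leray's form of Hardy's inequality. For the
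second, compare \cite{CFZ,Wei}.

\begin{lem}
Every $f\in C_c^\infty(B(\frac12))$ satisfies
\begin{equation}\label{hardy}
\Big\|\frac f{r\ln r}\Big\|_2\le2\|\nabla f\|_2 .
\end{equation}
If $f$ is axisymmetric, then also
\begin{equation}\label{ell}
\|\nabla^2f\|_2\le\Big\|\Delta f+\frac2r\partial_rf\Big\|_2 .
\end{equation}
\end{lem}

\begin{proof}
For fixed $\theta$ and $x_3$, integration by parts gives
\[
\int_0^{1/2}\frac{f^2}{r\ln^2r}\dr
=2\int_0^{1/2}\frac f{r\ln r}\,\partial_rf\;r\dr .
\]
Integrating in $\theta$ and $x_3$ and using the Cauchy--Schwarz inequality, we
obtain \eqref{hardy}. If $f$ is axisymmetric, then $\partial_rf=0$ on the axis,
and
\begin{align*}
\int\Delta f\,\frac{\partial_rf}r\dx
&=2\pi\iint\Big(\partial_r^2f+\frac{\partial_rf}r+\partial_3^2f\Big)
\partial_rf\dr\dx_3\\
&=\Big\|\frac{\partial_rf}r\Big\|_2^2
+\pi\int_\R(\partial_3f)^2\big|_{r=0}\dx_3\ge0 .
\end{align*}
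Expanding the square on the right of \eqref{ell} and using
$\|\Delta f\|_2=\|\nabla^2f\|_2$ gives the claim.
\end{proof}

\end{document}
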